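\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[A short proof of end-line restriction]{A short proof of end-line Fourier restriction for hyperbolic surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Craig and Stovall that the extension operator of an admissible hyperbolic surface in $\R^3$ maps $L^{(p/2)'}$ to $L^p$ for $p>22/7$. We pass from estimates off the scaling line to the line itself by a level set argument, which needs no bilinear restriction theory, generalized Radon transform, or Whitney decomposition.
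\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\R^3$ be a compact piece of a smooth surface of negative curvature, and let $\E_\Sigma f=\widehat{f\,d\sigma}$. The restriction conjecture predicts that $\E_\Sigma$ maps $L^q$ to $L^p$ when $p>3$ and $2q'\le p$. Craig and Stovall \cite{CS26} recently reached the end-line $2q'=p$ for a class of surfaces which they call \emph{admissible}. We recall the definition in Section~2. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[Craig--Stovall]\label{T:1}
If $\Sigma$ is admissible and $p>\frac{22}{7}$, then
\[
\|\E_\Sigma f\|_{L^p(\R^3)}\le C_{\Sigma,p}\|f\|_{L^{(p/2)'}(\Sigma)}.
\]
\end{theorem}

As in \cite{CS26}, the exponent is inherited from estimates off the end-line. Put $Q=[-1,1]^2$, and for a phase $\phi$ write
\[
\E_\phi f(x,t)=\int e^{i(x\cdot\xi+t\phi(\xi))}f(\xi)\,d\xi .
\]

\begin{theorem}\label{T:2}
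Let $p_0\ge3$. Suppose that for every smooth $\phi$ with $\det D^2\phi<0$ on $Q$,
\begin{equation}\label{E:hyp}
\E_\phi:L^q(Q)\to L^p(\R^3)\ \text{ is bounded whenever } p>p_0 \text{ and } 2q'<p.
\end{equation}
Then the conclusion of Theorem~\ref{T:1} holds for all admissible $\Sigma$ and all $p>p_0$.
\end{theorem}

Guo, Liu, and Xi \cite[Theorem 1.1]{GLX26} proved exactly this hypothesis for $p_0=\frac{22}7$, so Theorem~\ref{T:2} implies Theorem~\ref{T:1}. The corresponding conditional result in \cite{CS26} is stated with a hypothesis on $\Sigma$ alone, although its proof applies that hypothesis uniformly to rescaled pieces of $\Sigma$. Such a uniform bound is also all that we use. We derive it from \eqref{E:hyp}, and do not claim that it follows from an estimate for a single surface.

To explain the proof, let $\Sigma$ be the graph of $\psi$, let $|f|\le1_\Omega$, and put $\mu=|\Omega|$. Because the range of $p$ is open, it is enough to show that
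\[
|\{|\E_\psi f|>\mu/K\}|\lesssim_\eps K^{p+\eps}\mu^{-2},\qquad K\ge1 .
\]
Estimates off the end-line give this with an extra factor $\mu^{-\eps}$. Suppose that $\Omega$ lies in a \emph{cap of size $\rho$}, which is roughly a rectangle of area $\rho$ on which $\psi$ is within $O(\rho)$ of an affine function (Definition~\ref{D:cap}). Rescaling then improves the factor to $(\rho/\mu)^\eps$. This is harmless if $\rho\le K^C\mu$, however large $C$ is. We can therefore afford a very crude description of $\Omega$, such as the following.

\begin{theorem}\label{T:3}
Let $\psi$ be admissible, and let $U$ be a sufficiently small disc centered in $Q$. Let $\Omega\subset U$ have measure $\mu>0$, let $|f|\le1_\Omega$, and let $K\ge4$. There are disjoint sets $\Omega_1,\dots,\Omega_N\subset\Omega$, with $0\le N\le K^{10}$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item each $\Omega_i$ has measure at least $K^{-10}\mu$ and lies in a cap of size at most $K^C\mu$;
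\item the remainder $f_0=f-\sum_if1_{\Omega_i}$ obeys $|\{|\E_\psi f_0|>\mu/(2K)\}|\le C\mu^{-2}$.
\end{enumerate}
Here $C$ depends only on $\psi$.
\end{theorem}

Plancherel's theorem shows that the extensions of two pieces can both be large on a substantial set only if their caps are comparable, up to powers of $K$. We then gather the pieces into clusters and apply the rescaled estimate once to each cluster.

\subsection{Background and motivation}

For elliptic surfaces, end-line estimates beyond the Stein--Tomas range come from the bilinear method of Tao, Vargas, and Vega \cite{TVV98}. Lines in a hyperbolic surface obstruct that method. For the hyperbolic paraboloid, Lee \cite{L06} and Vargas \cite{V05} obtained $p>\frac{10}3$ off the end-line, and Cho and Lee \cite{CL17} and Kim \cite{K17} obtained $p>\frac{13}4$. The latter range was extended to all smooth hyperbolic surfaces in \cite{BMV23,GO24}. The exponent $\frac{22}7$ of \cite{GLX26} builds on work of Demeter and Wu \cite{DW25}.

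On the end-line, Stovall \cite{S19} treated the hyperbolic paraboloid, and Bruce, Oliveira e Silva, and Stovall \cite{BOS21} treated the one-sheeted hyperboloid. The only earlier proof of Theorem~\ref{T:1} that we know is the one in \cite{CS26}. It establishes a bilinear estimate by the method of refinements, builds a two-parameter Whitney decomposition from the null curves, treats sets of constant fiber length, and then sums over fiber lengths by analyzing near-extremizers. We need none of these steps. We do not reprove the bilinear estimate, which has interest of its own.

Several of our ingredients have precedents. Our caps and their rescaling correspond to the rectangles of \cite[Section 2]{CS26}. Covering a near-extremal set by a few rectangles, and showing that dissimilar rectangles interact weakly, is the strategy of \cite{S19}. The greedy extraction behind Theorem~\ref{T:3} is familiar from refined Strichartz inequalities \cite{B98,MVV99}; see \cite{RV06,BOS26} for the saddle. Lemma~\ref{L:level} uses the $TT^*$ argument of Tomas \cite{To75}. Trading a loss for an $\eps$ in the exponent by clustering is modeled on Tao's $\eps$-removal lemma \cite{T99}, though we cluster in frequency rather than in space. The clusters are produced by the ball-growing argument for graphs, as in Awerbuch and Peleg \cite{AP90}.

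\subsection{Outline of paper}

\begin{itemize}
\item In Section 2, we reduce admissibility to a single inequality, define caps, and rescale \eqref{E:hyp} to them.
\item In Section 3, we prove Theorem~\ref{T:3} by counting parallelograms.
\item In Section 4, we cluster the caps and prove Theorem~\ref{T:2}.
\end{itemize}

\subsection{Notation}

We write $\partial_v=v\cdot\nabla$, where $v$ need not be a unit vector, $\Delta_vh(\xi)=h(\xi+v)-h(\xi)$, and $v\wedge u=v_1u_2-v_2u_1$. The disc with center $a$ and radius $s$ is $D(a,s)$. Constants $C$, and those implicit in $\lesssim$, $\sim$, and $O(\cdot)$, may depend on $\psi$. Implicit constants may also depend on $p$, $q$, $\eps$, and the order of a derivative, when these are present. No constant depends on $f$, $\mu$, $K$, or a cap.

\section{Caps}

\subsection{Admissible surfaces}

Let $\psi_0(\xi)=\xi_1\xi_2$. Let $\psi$ be smooth on $2Q$, agree with $\psi_0$ to second order at $0$, and satisfy
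\begin{equation}\label{E:hess}
\|D^2\psi-D^2\psi_0\|_{C^0(2Q)}<c_0,
\end{equation}
where $c_0$ is a small absolute constant. For $j=1,2$, let $N_j(\xi)$ be the unit null vector of the quadratic form $D^2\psi(\xi)$ that is close to $e_j$. Put $G_j(\xi,t)=\psi(\xi+tN_j(\xi))$ and $j'=3-j$.

\begin{definition}[{\cite[Definition 2.1]{CS26}}]
The phase $\psi$ is \emph{admissible} if, for each $j$, one of the following holds throughout the domain of $G_j$.
\begin{enumerate}[label=(\roman*)]
\item $G_j$ is affine in $t$.
\item $|\partial_t^{m_j}G_j|\sim1$ for some $m_j>2$.
\item The graph of $\psi$ contains the $\xi_j$-axis and no other line in the $j$th null direction. There is a least $\ell_j>0$ such that $\partial_{\xi_{j'}}^{\ell_j}\partial_t^2G_j$ does not vanish identically on $\{\xi_{j'}=0\}$, and $|\partial_{\xi_{j'}}^{\ell_j}\partial_t^{m_j}G_j|\sim1$ for some $m_j>2$.
\end{enumerate}
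A surface is admissible if it is a finite union of pieces, each an affine image of part of the graph of an admissible phase over $Q$.
\end{definition}

It thus suffices to bound $\E:=\E_\psi$ on functions supported in $Q$. Admissibility enters only through the next lemma.

\begin{lemma}\label{L:type}
If $\psi$ is admissible, there is an $m\ge2$ such that for all $k\ge2$, $\xi\in\frac32Q$, and $|v|\le1$,
\begin{equation}\label{E:type}
|\partial_v^k\psi(\xi)|\lesssim_k V(\xi,v),\qquad\text{where}\quad V(\xi,v):=\sum_{l=2}^m|\partial_v^l\psi(\xi)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the largest of $2$ and the $m_j$. We may assume that $k>m$, and then by homogeneity that $|v|=1$.

If $v=\pm N_j(\xi)$, then $|\partial_v^k\psi(\xi)|=|\partial_t^kG_j(\xi,0)|$, and \eqref{E:type} is clear in cases (i) and (ii). In case (iii), $G_j$ vanishes on $\{\xi_{j'}=0\}$. Taylor's theorem and the minimality of $\ell_j$ therefore give
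\[
|\partial_t^kG_j(\xi,0)|\lesssim_k|\xi_{j'}|^{\ell_j}\lesssim|\partial_t^{m_j}G_j(\xi,0)|\le V(\xi,v).
\]
A general unit vector $v$ lies within $O(|\partial_v^2\psi(\xi)|)=O(V(\xi,v))$ of one of the four vectors $\pm N_j(\xi)$. Both sides of \eqref{E:type} are Lipschitz in $v$, so the general case follows.
\end{proof}

\begin{remark}
A polynomial satisfies \eqref{E:type} with $m$ equal to its degree. Every analytic $\psi$ satisfies it too: by Frisch's theorem \cite{F67}, the functions $(\xi,v)\mapsto\partial_v^k\psi(\xi)$, $k\ge2$, generate a finitely generated ideal in the ring of functions analytic near $\frac32Q\times Q$.
\end{remark}

\subsection{Caps}

By the triangle inequality, we may work with functions supported in a disc $U$ of radius $r$ centered in $Q$. The constants below do not depend on $r$, and we take $r$ small in terms of $\psi$. All base points will lie within $O(r)$ of $U$ and all increments will have length $O(r)$. In particular, \eqref{E:type} applies, and $V(\xi,v)\le2|v|^2$.

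\begin{lemma}\label{L:geom}
Let $\xi$ lie within $O(r)$ of $U$, and let $|u|\lesssim|v|\lesssim r$, with $v\ne0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $V(\xi+sv,v)\sim V(\xi,v)$ for $|s|\lesssim1$.
\item If $h=\partial_v\psi$ or $h=\Delta_v\psi$, then $|v\wedge u|\lesssim V(\xi,v)+|\Delta_uh(\xi)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $W(s)=(\partial_v^l\psi(\xi+sv))_{l=2}^m$ obeys $|W'|\lesssim|W|$ by \eqref{E:type}, so (a) follows from Gr\"onwall's inequality.

For (b), assume by symmetry that $|v_1|\ge|v_2|$, and write $u=sv+be_2$. Then $|s|\lesssim1$ and $v\wedge u=bv_1$. By \eqref{E:hess}, $\partial_2h=(1+O(c_0))v_1$, so $|bv_1|\sim|h(\xi+u)-h(\xi+sv)|$. By (a), $|h(\xi+sv)-h(\xi)|\lesssim V(\xi,v)$.
\end{proof}

\begin{definition}\label{D:cap}
For $\xi\in U$, $0<|v|\le2r$, and positive $\rho\ge V(\xi,v)$, the set
\[
P(\xi,v,\rho)=\{\xi+u\in U:\ |u|\le|v|,\ |v\wedge u|\le\rho\}
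\]
is a \emph{cap}. Replacing $\rho$ by $\min\{\rho,2|v|^2\}$ does not change the set. We always make this replacement, and call the resulting $\rho$ the \emph{size} of the cap.
\end{definition}

A cap of size $\rho$ has measure at most $4\rho$.

\subsection{Rescaled caps}

When discussing a cap $P=P(\xi,v,\rho)$, we label the coordinates so that $|v_1|\ge|v_2|$. Set
\[
Ay=y_1v+y_2\frac{\rho}{v_1}e_2,\qquad
\phi(y)=\rho^{-1}\bigl(\psi(\xi+Ay)-\psi(\xi)-\nabla\psi(\xi)\cdot Ay\bigr).
\]
Then $\det A=\rho$, $\|A\|\lesssim|v|$, and $P\subset\xi+A(2Q)$. By \eqref{E:hess}, $\det D^2\phi\le-\frac12$ and $\partial_1\partial_2\phi=1+O(c_0)$.

\begin{lemma}\label{L:rescale}
For $|y|\lesssim1$, we have $|\partial^\alpha\phi(y)|\lesssim_\alpha1$ for all $\alpha$, and $|\partial_1^k\partial_2\phi(y)|\lesssim_kr$ for $k\ge2$.
\end{lemma}

\begin{proof}
If $l\ge1$ and $k+l\ge2$, then
\[
|\partial_1^k\partial_2^l\phi|\lesssim\rho^{-1}|v|^k(\rho/|v|)^l\lesssim|v|^{k+l-2}.
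\]
If $k\ge2$, then $|\partial_1^k\phi(y_1,0)|\lesssim\rho^{-1}V(\xi+y_1v,v)\lesssim1$ by \eqref{E:type} and Lemma~\ref{L:geom}(a). The bound on $\partial_1^k\partial_2\phi$ extends this to $y_2\ne0$. Finally, $\phi$ and $\nabla\phi$ vanish at $0$.
\end{proof}

The constant in \eqref{E:hyp} may depend on the phase. The next proof removes this dependence by gluing a sequence of bad phases into a single one.

\begin{lemma}\label{L:cap}
Assume the hypothesis of Theorem~\ref{T:2}, and let $p>p_0$ and $2q'<p$. If $f$ is supported in a cap of size $\rho$, then
\[
\|\E f\|_p\lesssim\rho^{\frac1{q'}-\frac2p}\|f\|_q .
\]
\end{lemma}

\begin{proof}
Let $M(\phi,W)$ be the norm of $\E_\phi:L^q(W)\to L^p$. It is subadditive in $W$, and it is unchanged if we add an affine function to $\phi$ or translate $\phi$ and $W$ together. A change of variables gives
\[
M(\psi,\xi+A(2Q))=\rho^{\frac1{q'}-\frac2p}M(\phi,2Q).
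\]
So if the lemma fails, there are caps whose rescaled phases $\phi_n$ obey $M(\phi_n,2Q)\ge2^{n^3}$.

Put $\delta_n=2^{-n^2}$ and $s_n=2^{-n-3}$, and let $c$ be a small constant. By subadditivity, there is a $y_n\in2Q$ with
\[
M(\phi_n,D(y_n,c\delta_ns_n))\gtrsim(\delta_ns_n)^22^{n^3}\to\infty.
\]
By Lemma~\ref{L:rescale} and $\det D^2\phi_n\le-\frac12$, there are linear maps $L_n$ with $\|L_n^{\pm1}\|\lesssim1$ such that, for large $n$,
\[
\delta_n^{-2}\phi_n(y_n+\delta_nL_n\eta)=\text{affine}+\psi_0(\eta)+g_n(\eta),\qquad\|g_n\|_{C^k(Q)}\lesssim_k\delta_n .
\]
The same change of variables, together with $\frac1{q'}>\frac2p$, shows that $M(\psi_0+g_n,D(0,s_n))\to\infty$.

Let $\chi\in C_c^\infty(D(0,2))$ equal $1$ on $D(0,1)$, put $a_n=2^{-n}e_1$, and define
\[
\Psi(\eta)=\psi_0(\eta)+\sum_{n\ge n_0}\chi\Bigl(\frac{\eta-a_n}{s_n}\Bigr)g_n(\eta-a_n).
\]
The summands have disjoint supports and $C^k$ norms $O_k(2^{nk-n^2})$. Hence $\Psi$ is smooth, and $\det D^2\Psi<0$ if $n_0$ is large. On $D(a_n,s_n)$, the function $\Psi$ differs from $(\psi_0+g_n)(\cdot-a_n)$ by an affine function. Therefore $M(\Psi,Q)=\infty$, contrary to \eqref{E:hyp}.
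\end{proof}

\section{Level set estimates for admissible $\psi$}

In this section we prove Theorem~\ref{T:3}. We use two classical consequences of \eqref{E:hess}; see \cite[Chapters VIII and IX]{St93}. Fix a smooth $\beta\ge1_{\frac32Q}$ supported in the interior of $2Q$. Stationary phase and the Stein--Tomas theorem give
\begin{equation}\label{E:ST}
|\E\beta(x,t)|\lesssim|t|^{-1},\qquad\|\E g\|_4\lesssim\|g\|_2\quad\text{for }g\in L^2(\operatorname{supp}\beta).
\end{equation}

Fix $\mu>0$. For $W\subset U$, we measure the parallelograms in $W$ on which $\psi$ is nearly affine:
\[
\A(W)=\bigl|\{(\xi,u,v)\in\R^6:\ \xi,\ \xi+u,\ \xi+v,\ \xi+u+v\in W,\ \ |\Delta_u\Delta_v\psi(\xi)|\le\mu\}\bigr|.
\]

\begin{lemma}\label{L:level}
If $|W|\le\mu$, $|g|\le1_W$, and $K\ge1$, then
\[
|\{|\E g|>\mu/K\}|\lesssim K^5\mu^{-2}\bigl(\mu^{-3}\A(W)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\mu/K$ and $F=\{|\E g|>\lambda\}$. This set has finite measure by \eqref{E:ST}. Partition the $t$-axis into intervals $I$ of length $T=C_0K^2/\mu$, with $C_0$ large, and let $F_I=F\cap(\R^2\times I)$.

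For each $t$, Plancherel's theorem gives
\[
\int|\E g(x,t)|^4\,dx=(2\pi)^2\int g(\xi)\,\overline{g(\xi+u)g(\xi+v)}\,g(\xi+u+v)\,e^{it\Delta_u\Delta_v\psi(\xi)}\,d\xi\,du\,dv .
\]
Integrate this against a majorant of $1_I$ that has integral $O(T)$ and Fourier support in $[-1/T,1/T]$. Since $1/T\le\mu$, we get
\begin{equation}\label{E:slab}
\lambda^4|F_I|\lesssim T\A(W).
\end{equation}

Now let $h_I=1_{F_I}\E g/|\E g|$. By duality and Cauchy--Schwarz,
\[
\lambda^2|F|^2\le\mu\sum_{I,I'}\int\E^*h_I\,\overline{\E^*h_{I'}}\,\beta\,d\xi .
\]
If $I$ and $I'$ are equal or adjacent, the integral is $O(|F_I|^{3/4}|F_{I'}|^{3/4})$ by the Stein--Tomas theorem. Otherwise it is $O(T^{-1}|F_I||F_{I'}|)$ by the decay of $\E\beta$. Thus
\[
\lambda^2|F|^2\lesssim\mu|F|\sup_I|F_I|^{1/2}+\mu T^{-1}|F|^2 .
\]
Since $\mu T^{-1}=\lambda^2/C_0$, the last term can be absorbed. By \eqref{E:slab}, $|F|\lesssim\mu\lambda^{-4}(T\A(W))^{1/2}$, as claimed.
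\end{proof}

For $\xi\in U$ and $0<|v|\le2r$, define the (curved) \emph{strip}
\[
S(\xi,v)=\{\xi+u\in U:\ |u|\le|v|,\ |\Delta_u\Delta_v\psi(\xi)|\le\mu\}.
\]
The definition of $\A$ is symmetric in $u$ and $v$. Restricting to $|u|\le|v|$ and integrating first in $u$, we find
\begin{equation}\label{E:strip}
\A(W)\le2|W|^2\sup_{\xi,v}|W\cap S(\xi,v)|.
\end{equation}
By Lemma~\ref{L:geom}(b),
\begin{equation}\label{E:strip cap}
S(\xi,v)\ \text{ lies in a cap of size }O(\mu+V(\xi,v)).
\end{equation}
It remains to discard the strips for which $V(\xi,v)$ is large.

\begin{lemma}\label{L:curved}
If $\rho:=V(\xi,v)\ge\mu$, then $\A(S(\xi,v))\lesssim\mu^3(\mu/\rho)^{1/m}$.
\end{lemma}

\begin{proof}
Let $A$ and $\phi$ be associated with the cap $P(\xi,v,\rho)$, and put $\nu=\mu/\rho$. The function
\[
H(y)=\Delta_{e_1}\phi(y)-\Delta_{e_1}\phi(0)=\rho^{-1}\Delta_{Ay}\Delta_v\psi(\xi)
\]
satisfies $\partial_2H=1+O(c_0)$, and $H(s,0)=O(1)$ for $|s|\le11$. By Lemma~\ref{L:rescale}, its zero set over this interval is the graph of a function $\gamma$ that is bounded together with its derivatives. Put
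\[
\Gamma(s)=\bigl(\gamma(s),\phi(s,\gamma(s))\bigr).
\]
If $\xi+Ay\in S(\xi,v)$, then $|y_1|\le2$ and $|H(y)|\le\nu$, so
\begin{equation}\label{E:near}
(y_2,\phi(y))=\Gamma(y_1)+O(\nu).
\end{equation}

Rescale a parallelogram counted by $\A(S(\xi,v))$, and let $s$, $s+a$, $s+b$, $s+a+b$ be the first coordinates of its vertices. The second difference of $y\mapsto(y_2,\phi(y))$ over it is $O(\nu)$. By \eqref{E:near}, $G(s,a,b):=\Delta_a\Delta_b\Gamma(s)$ is $O(\nu)$ as well. Also by \eqref{E:near}, the second coordinate of each vertex is determined to within $O(\nu)$ by the first. Since $\rho^3\nu^3=\mu^3$,
\begin{equation}\label{E:sublevel}
\A(S(\xi,v))\lesssim\mu^3\,\bigl|\{(s,a,b)\in[-2,2]\times[-4,4]^2:\ |G(s,a,b)|\le C\nu\}\bigr|.
\end{equation}

We claim that
\begin{equation}\label{E:bent}
\theta:=\sum_{k=2}^m|\Gamma^{(k)}(s)|\gtrsim1\qquad\text{for }|s|\le10.
\end{equation}
Let $y=(s,\gamma(s))$, $e=(1,\gamma'(s))$, $\eta=\xi+Ay$, and $w=Ae$. Write $V_\phi$ for the function $V$ formed from $\phi$. By the chain rule, the $k$th derivative of $\phi(s,\gamma(s))$ is $\partial_e^k\phi(y)+O(\theta)$ for $2\le k\le m$. Hence
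\[
\rho^{-1}V(\eta,w)=V_\phi(y,e)\lesssim\theta .
\]
Differentiating $H(s,\gamma(s))=0$ gives $\Delta_v\partial_w\psi(\eta)=0$. Since $w_1=v_1$, we have $|v|\lesssim|w|\lesssim r$, and Lemma~\ref{L:geom}(b) yields
\[
\rho|\gamma'(s)|=|w\wedge v|\lesssim V(\eta,w)\lesssim\rho\theta .
\]
Thus $e=e_1+O(\theta)$, and so $V_\phi(y,e_1)\lesssim\theta$. On the other hand, $V_\phi((s,0),e_1)\sim V_\phi(0,e_1)=1$ by Lemma~\ref{L:geom}(a), and $V_\phi(y,e_1)=V_\phi((s,0),e_1)+O(r)$ by Lemma~\ref{L:rescale}. As $r$ is small, \eqref{E:bent} follows.

For $k\ge2$ we have $\partial_a^{k-1}\partial_bG=\Gamma^{(k)}(s+a+b)$. Moreover, $G$ is bounded in $C^{m+1}$, and mixed derivatives are linear combinations of directional derivatives of the same order. By \eqref{E:bent}, the box in \eqref{E:sublevel} is therefore covered by $O(1)$ balls, on each of which $|\partial_\omega^kG_i|\gtrsim1$ for some component $G_i$, unit vector $\omega$, and $2\le k\le m$. Van der Corput's sublevel set estimate (see \cite{CCW99}) says that $|\{|h|\le\nu\}|\lesssim_k\nu^{1/k}$ on any interval where $|h^{(k)}|\ge1$. Applying it on lines parallel to $\omega$ shows that the set in \eqref{E:sublevel} has measure $O(\nu^{1/m})$.
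\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
As long as some strip meets what remains of $\Omega$ in measure at least $K^{-10}\mu$, remove that intersection. This produces at most $K^{10}$ disjoint pieces $W_i\subset S(\xi_i,v_i)$ and a leftover set $W_*$. By \eqref{E:strip}, $\A(W_*)\le2K^{-10}\mu^3$, so Lemma~\ref{L:level} gives
\[
|\{|\E(f1_{W_*})|>\mu/(4K)\}|\lesssim\mu^{-2}.
\]
Let $\Omega_1,\dots,\Omega_N$ be the pieces for which $V(\xi_i,v_i)\le K^{140m}\mu$. They satisfy (i) by \eqref{E:strip cap}. Every other piece has $\A(W_i)\lesssim K^{-140}\mu^3$ by Lemma~\ref{L:curved}, and Lemma~\ref{L:level} gives
\[
|\{|\E(f1_{W_i})|>K^{-12}\mu\}|\lesssim K^{60}K^{-70}\mu^{-2}=K^{-10}\mu^{-2}.
\]
The union of all these level sets has measure $O(\mu^{-2})$. Outside it, $|\E f_0|\le\mu/(4K)+K^{-2}\mu\le\mu/(2K)$.
\end{proof}

\section{Linear restriction for general sets}

Theorem~\ref{T:2} is a consequence of the following estimate.

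\begin{proposition}\label{P:main}
Assume the hypothesis of Theorem~\ref{T:2}, and let $p>p_0$ and $0<\eps<1$. If $\Omega\subset U$, $|\Omega|=\mu>0$, $|f|\le1_\Omega$, and $K\ge1$, then
\[
|\{|\E f|>\mu/K\}|\lesssim K^{p+2\eps}\mu^{-2}.
\]
\end{proposition}

Indeed, $|\E f|\le\mu$ everywhere, and $p$ and $\eps$ are arbitrary. The proposition therefore shows that $\E$ is of restricted weak type $((p/2)',p)$ on $U$ for every $p>p_0$. In this range $(p/2)'\le p$, so the Marcinkiewicz interpolation theorem \cite[Chapter V]{SW71} gives strong type for every $p>p_0$.

\subsection{Interaction of two caps}

To a cap $P=P(\xi,v,\rho)$ we attach the centered parallelepiped
\[
B=\{(Ay,\ \nabla\psi(\xi)\cdot Ay+\rho\tau):\ (y,\tau)\in[-1,1]^3\},\qquad|B|=8\rho^2 .
\]
By Lemma~\ref{L:rescale}, the graph of $\psi$ over $P$ lies in a translate of $CB$. In the next lemma, primes mark the objects attached to a second cap $P'$.

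\begin{lemma}\label{L:pair}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item If $f\in L^2(P)$ and $f'\in L^2(P')$, then $\int|\E f|^4|\E f'|^4\lesssim|B\cap B'|\,\|f\|_2^4\|f'\|_2^4$.
\item Given $P$ and $L\ge1$, there is a cap of size $O(L^{2m}\rho)$ that contains every cap $P'$ with $\rho'\le L\rho$ and $B\subset LB'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform of $|\E f|^4$ is supported in $4CB$ and is bounded by $\|\E f\|_4^4\lesssim\|f\|_2^4$. The same holds for $f'$, so (a) follows from Plancherel's theorem.

For (b), let $\eta\in P'$. Because $\nabla\phi'$ is bounded, the linear form $(u,z)\mapsto z-\nabla\psi(\eta)\cdot u$ is $O(\rho')$ on $B'$. It is therefore $O(L^2\rho)$ on $B$. Evaluating it at the points with $(y,\tau)=(e_1,0)$ and $(e_2,0)$ gives
\[
|\partial_v\psi(\eta)-\partial_v\psi(\xi)|\lesssim L^2\rho,\qquad|\partial_2\psi(\eta)-\partial_2\psi(\xi)|\lesssim L^2|v| .
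\]
Since $\rho\le2|v|^2$ and $\nabla\psi$ is bi-Lipschitz, $|\eta-\xi|\le C_1L^2|v|$ for a constant $C_1\ge1$. Put $s=\min\{C_1L^2,2r/|v|\}\ge1$. Then $|\eta-\xi|\le|sv|\le2r$ and $V(\xi,sv)\le s^m\rho$. By Lemma~\ref{L:geom}(b),
\[
|sv\wedge(\eta-\xi)|\lesssim s^m\rho+sL^2\rho\lesssim L^{2m}\rho .
\]
Hence $\eta\in P(\xi,sv,CL^{2m}\rho)$.
\end{proof}

\subsection{The proof of Proposition~\ref{P:main}}

\begin{proof}
We may assume that $K\ge4$, so that constants depending only on $\psi$ can be absorbed into powers of $K$. Apply Theorem~\ref{T:3}. Let $P_i\supset\Omega_i$ be the caps it provides, and let $B_i$ be their parallelepipeds. Their sizes satisfy $K^{-C}\mu\le\rho_i\le K^C\mu$, the lower bound because $|\Omega_i|\le4\rho_i$. For $J\subset\{1,\dots,N\}$, put $\Omega_J=\bigcup_{i\in J}\Omega_i$ and $f_J=f1_{\Omega_J}$.

\medskip\noindent\textbf{The graph.}
Let $F_i=\{|\E(f1_{\Omega_i})|>K^{-12}\mu\}$. Join distinct $i,j\in\{1,\dots,N\}$ by an edge if
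\[
|F_i\cap F_j|\ge K^{-20}\mu^{-2}.
\]
For such a pair, Lemma~\ref{L:pair}(a) gives $K^{-116}\mu^6\lesssim|B_i\cap B_j|\mu^4$, so $|B_i\cap B_j|\ge K^{-C}|B_i|$.

A symmetric convex subset of $[-1,1]^3$ with inradius $c$ lies in a slab of width $2c$, and so has volume $O(c)$. Applying this to $B_i\cap B_j$, in coordinates that make $B_i$ a cube, we get $B_i\subset K^CB_j$. It follows that $B_i\subset K^{Cn}B_j$ whenever $i$ and $j$ are at distance at most $n$ in the graph. By Lemma~\ref{L:pair}(b), if $J$ lies in a ball of radius $n\ge1$ in the graph, then
\begin{equation}\label{E:ball}
\Omega_J\ \text{ lies in a cap of size at most }K^{Cn}\mu .
\end{equation}

\medskip\noindent\textbf{The clusters.}
Choose a vertex $i$ that has not yet been deleted. Let $J_n$ be the set of undeleted vertices within distance $n$ of $i$ in the original graph. Since $K^{-10}\mu\le|\Omega_{J_n}|\le\mu$ for all $n\ge0$, there is an $n\le10/\eps$ with
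\[
|\Omega_{J_{n+1}}|\le K^\eps|\Omega_{J_n}| .
\]
Call $J_{n+1}$ a \emph{cluster}, delete $J_n$, and repeat until no vertex remains. The deleted sets are disjoint, so
\begin{equation}\label{E:mass}
\sum_{\text{clusters }J}|\Omega_J|\le K^\eps\mu .
\end{equation}
Every nonempty set of pairwise adjacent vertices lies in a cluster. Indeed, at the first step that deletes one of its vertices, the whole set is still present and lies in $J_{n+1}$.

By \eqref{E:ball}, each cluster $J$ has $\Omega_J$ inside a cap of size at most $K^{C_2/\eps}\mu$, for a constant $C_2$. Define $\kappa>0$ and $q$ by
\[
\kappa=\min\{\eps^2/C_2,\ p-3\},\qquad p/q=p-2-\kappa .
\]
Then $\frac1{q'}-\frac2p=\frac\kappa p>0$ and $p/q\ge1$. Lemma~\ref{L:cap} gives
\[
\|\E f_J\|_p^p\lesssim(K^{C_2/\eps}\mu)^\kappa|\Omega_J|^{p-2-\kappa}\le K^\eps\mu^{p-3}|\Omega_J| .
\]
Summing and using \eqref{E:mass}, we obtain
\begin{equation}\label{E:sum}
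\sum_{\text{clusters }J}\|\E f_J\|_p^p\lesssim K^{2\eps}\mu^{p-2}.
\end{equation}

\medskip\noindent\textbf{The level set.}
Let $X$ be the union of $\{|\E f_0|>\mu/(2K)\}$ and the sets $F_i\cap F_j$ with $i,j$ distinct and not adjacent. There are at most $K^{20}$ such pairs, so $|X|\lesssim\mu^{-2}$.

Suppose that $z\notin X$ and $|\E f(z)|>\mu/K$. The vertices in $I(z)=\{i:z\in F_i\}$ are pairwise adjacent. For every $J\supset I(z)$,
\[
|\E f_J(z)|\ge\frac\mu K-\frac\mu{2K}-K^{10}K^{-12}\mu\ge\frac\mu{4K}.
\]
In particular $I(z)$ is nonempty, so we may take $J$ to be a cluster. Chebyshev's inequality and \eqref{E:sum} now give
\[
|\{|\E f|>\mu/K\}|\le|X|+\Bigl(\frac{4K}\mu\Bigr)^p\sum_{\text{clusters }J}\|\E f_J\|_p^p\lesssim K^{p+2\eps}\mu^{-2}.\qedhere
\]
\end{proof}

\end{document}
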